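\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\parskip=\medskipamount

\newcommand{\R}{\mathbb{R}}
\newcommand{\lag}{\mathfrak{g}}
\newcommand{\Ac}{\mathfrak{A}}
\newcommand{\Ro}{\mathcal{R}}
\newcommand{\F}{\bm{F}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bu}{\bm{u}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\dds}{\left.\frac{d}{ds}\right|_{s=0}}
\newcommand{\fpd}[2]{\frac{\partial #1}{\partial #2}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A direct proof of Routh reduction for polysymplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
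\maketitle

\begin{abstract}
We give a short, self-contained proof of the Routh reduction theorem of Capriotti, D\'iaz, Garc\'ia-Tora\~no Andr\'es and Mestdag for Lagrangian field theories. One application of the chain rule gives the Poincar\'e--Cartan forms and the energy on a level set of momentum, and the reduced field equations can be read off from these. The proof needs neither a polysymplectic reduction theorem nor the reduction of the Hamiltonian side, and the reduced equations remain valid for singular $G$-regular Lagrangians. We also recover the cotangent bundle reduction theorem, and we end with two examples.
\end{abstract}

\section{Introduction}

Routh's elimination of cyclic coordinates is one of the oldest ways to exploit a symmetry in mechanics. One fixes the momenta, solves for the corresponding velocities and replaces the Lagrangian by a new function, the Routhian. For a general symmetry group $G$ of the configuration manifold $Q$, the reduced equations also contain a magnetic term. They have been derived from a variational principle \cite{MRS,LC}, from the Euler--Lagrange vector field \cite{CM}, and from Marsden--Weinstein reduction \cite{LCV}.

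For fields that depend on $k$ parameters, G\"unther's polysymplectic formalism \cite{Gunther,LSV} replaces the symplectic form by a family of $k$ closed two-forms. Reduction is more delicate in this setting, because the forms induced on the quotient of a level set of momentum may have a common kernel. Marrero, Rom\'an-Roy, Salgado and Vilari\~no \cite{MRSV} gave two conditions that together exclude this. Blacker \cite{Blacker1} gave a necessary and sufficient condition, and Garc\'ia-Tora\~no Andr\'es and Mestdag \cite{GM} later showed that one of the two conditions of \cite{MRSV} can be dropped.

The polysymplectic Routh reduction theorem is due to Capriotti, D\'iaz, Garc\'ia-Tora\~no Andr\'es and Mestdag \cite[Theorems 6 and 7]{CDGM}. Their proof, the only one for this statement that we know of, follows the plan of \cite{LCV}. It takes from \cite{MRSV} the reduction theorems for the forms and for the dynamics, together with the verification of their hypotheses for $(T^1_k)^*Q$. It then identifies the reduced cotangent bundle, shows that the Legendre transformation induces an isomorphism of reduced spaces, and finally recognizes this isomorphism as the fiber derivative of the Routhian. The refinements in \cite{Blacker1,GM} shorten the first of these steps and leave the others in place.

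Our observation is that the computation of the fiber derivative can be done first, and that the earlier steps are then unnecessary. On the level set of the momentum $\mu$ this computation gives
\[
\theta^a_L=\theta^a_{\Ro_\mu}+\Ac_{\mu_a},\qquad E_L=E_{\Ro_\mu},
\]
where $\Ro_\mu$ is the Routhian and $\Ac$ is a principal connection. The reduced equations are therefore the original ones, restricted to the level set. Regularity of the Lagrangian is needed only to see that the reduced forms have no common kernel, and this can be checked by inspection. Apart from calculus on manifolds, we only use that a free and proper action defines a principal bundle.

The ingredients have a history. The fiber derivative formula (Lemma~\ref{lem:chain}) is the classical envelope principle behind Routh's partial Legendre transformation. It appears in \cite{LCV} for $k=1$ and in \cite[Lemma 4]{CDGM} for general $k$, and a related view of the Routhian as a generating family is developed in \cite{GU}. Proposition~\ref{pro:level} is \cite[Proposition 2]{CDGM}, and the map \eqref{eq:shift} is the usual momentum shift \cite{stages}. Routh reduction without regularity is known in variational frameworks, both in mechanics \cite{LC} and in field theory \cite{CG}. What we contribute is the shorter route to the theorem of \cite{CDGM}. Everything taken from these works is proved again below.

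In Section~\ref{sec:prelim} we fix the notation and introduce the magnetic terms. Section~\ref{sec:routh} describes the level set and the Routhian, and it ends with the main result, Theorem~\ref{thm:main}. In Section~\ref{sec:cot} we obtain the cotangent bundle reduction theorem of \cite{CDGM} as a by-product (Theorem~\ref{thm:cot}). Section~\ref{sec:ex} contains the examples. We do not revisit the separate problem of reconstruction.

\section{Preliminaries}\label{sec:prelim}

All maps are smooth. The index $a$ runs from $1$ to $k$. Sums over $a$ are written out, and sums over the coordinate index $i$ are implicit. A form keeps its name when it is pulled back along an evident bundle projection.

\subsection{Lagrangian $k$-symplectic field theory}

A \emph{polysymplectic structure} is a family of closed two-forms $\omega^1,\dots,\omega^k$ with $\bigcap_a\ker\omega^a=\{0\}$. A \emph{$k$-vector field} is a family of $k$ vector fields. We write $T^1_kS$ and $(T^1_k)^*S$ for the Whitney sums of $k$ copies of $TS$ and of $T^*S$.

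The following definitions cover both the original and the reduced theory. Let $Y\to S$ be a surjective submersion. On $Y\times_S(T^1_k)^*S$ we have the tautological one-forms
\[
\theta^a_S(Z)=\langle\beta^a,Z_S\rangle ,
\]
where $Z$ is a tangent vector at $(y,\beta^1,\dots,\beta^k)$ and $Z_S$ is its projection to $S$. A function $K$ on $Y\times_ST^1_kS$ has a \emph{fiber derivative}
\[
\F K\colon Y\times_ST^1_kS\to Y\times_S(T^1_k)^*S .
\]
It covers the identity of $Y$, and its components are defined by
\[
\sum_a\langle (FK)^a(y,\bw),u_a\rangle=\dds K(y,\bw+s\bu).
\]
The \emph{Poincar\'e--Cartan forms} $\theta^a_K=(\F K)^*\theta^a_S$ and the \emph{energy} $E_K$ are given at $(y,\bw)$ by
\begin{equation}\label{eq:cartan}
\theta^a_K(Z)=\langle (FK)^a(y,\bw),Z_S\rangle,\qquad
E_K=\sum_a\langle (FK)^a(y,\bw),w_a\rangle-K(y,\bw).
\end{equation}
We call $K$ \emph{regular} if $\F K$ is a local diffeomorphism, and \emph{hyperregular} if it is a diffeomorphism. Both properties can be checked fiber by fiber over $Y$.

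The case $Y=S=Q$ is that of an ordinary Lagrangian $L\colon T^1_kQ\to\R$. With $\omega^a_L=-d\theta^a_L$, the \emph{$k$-symplectic Euler--Lagrange equations} for a $k$-vector field $\bm\Gamma$ on $T^1_kQ$ are
\begin{equation}\label{eq:kEL}
\sum_a\Gamma_a\hook\omega^a_L=dE_L. \tag{k-EL}
\end{equation}

\subsection{Actions, momenta and connections}

Let a Lie group $G$ act freely and properly on $Q$ from the left. From now on $\pi\colon Q\to S=Q/G$ is the resulting principal bundle, so that $\ker T_q\pi=\{\xi_Q(q):\xi\in\lag\}$. The momentum maps $J\colon (T^1_k)^*Q\to(\lag^*)^k$ and $J_L\colon T^1_kQ\to(\lag^*)^k$ are
\[
\langle J^a(\bm\alpha_q),\xi\rangle=\langle\alpha^a_q,\xi_Q(q)\rangle,\qquad J_L=J\circ\F L.
\]
The map $J$ is equivariant for the diagonal coadjoint action, because $g\cdot\xi_Q(q)=(\Ad_g\xi)_Q(g\cdot q)$. If $L$ is invariant under the lifted action, differentiating $L(g\cdot(\bv+s\bu))=L(\bv+s\bu)$ shows that $\F L$, and hence $J_L$, is equivariant too.

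Fix $\mu=(\mu_1,\dots,\mu_k)\in(\lag^*)^k$. Its isotropy group $G_\mu$ is closed, with Lie algebra
\[
\lag_\mu=\{\xi\in\lag:\ \langle\mu_a,[\xi,\eta]\rangle=0\text{ for all }a\text{ and all }\eta\in\lag\}.
\]
We set
\[
Y=Q/G_\mu,\qquad P=Y\times_ST^1_kS,\qquad P^*=Y\times_S(T^1_k)^*S.
\]
These last two spaces are denoted $p_\mu^*(T^1_k(Q/G))$ and $p_\mu^*((T^1_k)^*(Q/G))$ in \cite{CDGM}.

Fix also a principal connection $\Ac\colon TQ\to\lag$, so that $\Ac(\xi_Q)=\xi$ and $\Ac(g\cdot v)=\Ad_g\Ac(v)$. The one-forms $\Ac_{\mu_a}=\langle\mu_a,\Ac\rangle$ are $G_\mu$-invariant. A tuple $\bm\alpha_q$ has $J(\bm\alpha_q)=\mu$ exactly when each $\alpha^a_q-\Ac_{\mu_a}(q)$ vanishes on $\ker T_q\pi$. Hence the \emph{momentum shift}
\begin{equation}\label{eq:shift}
\iota_q(\bm\beta)=\big(\Ac_{\mu_a}(q)+\beta^a\circ T_q\pi\big)_{a=1,\dots,k}
\end{equation}
is an affine bijection from $(T^*_{\pi(q)}S)^k$ onto the fiber of $J^{-1}(\mu)$ over $q$.

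\subsection{The magnetic terms}

The equivariance of $\Ac$ gives $\mathcal L_{\xi_Q}\Ac=[\xi,\Ac]$. Since $\Ac_{\mu_a}(\xi_Q)$ is constant, Cartan's formula yields
\begin{equation}\label{eq:dA}
\xi_Q\hook d\Ac_{\mu_a}=\langle\mu_a,[\xi,\Ac]\rangle,\qquad \xi\in\lag.
\end{equation}
This vanishes for $\xi\in\lag_\mu$. The $G_\mu$-invariant form $d\Ac_{\mu_a}$ is therefore the pullback of a closed two-form $B_{\mu_a}$ on $Y$, the \emph{magnetic term}.

\begin{lemma}\label{lem:magnetic}
The forms $\omega^a_\mu=-d\theta^a_S-B_{\mu_a}$ are a polysymplectic structure on $P^*$.
\end{lemma}

\begin{proof}
They are closed. With coordinates $x^i$ on $S$ and the induced fiber coordinates $\beta^a_i$, they read
\[
\omega^a_\mu=dx^i\wedge d\beta^a_i-B_{\mu_a}.
\]
Let $Z$ be a vector in their common kernel, at a point over $[q]\in Y$. Pairing $Z$ with $\partial/\partial\beta^a_i$ gives $dx^i(Z)=0$, so the projection of $Z$ to $Y$ is that of $\xi_Q(q)$ for some $\xi\in\lag$. Next, pair $Z$ with a vector whose projection to $Y$ is that of $\eta_Q(q)$. Both vectors are annihilated by the $dx^i$, so \eqref{eq:dA} gives $\langle\mu_a,[\xi,\eta]\rangle=0$ for all $a$ and $\eta$. Thus $\xi\in\lag_\mu$, and $Z$ projects to zero on $Y$. What remains is $0=Z\hook\omega^a_\mu=-d\beta^a_i(Z)\,dx^i$ for each $a$, and so $Z=0$.
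\end{proof}

\section{Routh reduction on the tangent bundle of $k^1$-velocities}\label{sec:routh}

\subsection{The level set of momentum}

\begin{definition}[\cite{CDGM}]
A Lagrangian $L$ is \emph{$G$-regular} if, for every $\bv_q\in T^1_kQ$, the map
\[
(\xi_1,\dots,\xi_k)\mapsto J_L\big(v_1+(\xi_1)_Q(q),\dots,v_k+(\xi_k)_Q(q)\big)
\]
is a diffeomorphism from $\lag^k$ onto $(\lag^*)^k$.
\end{definition}

Throughout this section $L$ is $G$-invariant and $G$-regular. We write $M=J_L^{-1}(\mu)$, with inclusion $j\colon M\to T^1_kQ$, and we let $T\pi$ act componentwise on $T^1_kQ$.

\begin{proposition}\label{pro:level}
The value $\mu$ is regular for $J_L$, and the map $\tau(\bv_q)=(q,T\pi(\bv_q))$ restricts to a diffeomorphism $M\to Q\times_ST^1_kS$. The map
\[
\rho\colon M\to P,\qquad \rho(\bv_q)=([q],T\pi(\bv_q)),
\]
is a principal $G_\mu$-bundle. In particular, it identifies $M/G_\mu$ with $P$.
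\end{proposition}

\begin{proof}
The map $\tau\colon T^1_kQ\to Q\times_ST^1_kS$ is a surjective submersion, and $G$-regularity says that $J_L$ maps each of its fibers diffeomorphically onto $(\lag^*)^k$. Hence $(\tau,J_L)$ is bijective with invertible differential, that is, a diffeomorphism onto $(Q\times_ST^1_kS)\times(\lag^*)^k$. This proves the first sentence. The group $G_\mu$ preserves $M$, and $\tau$ turns this action into the action on the factor $Q$ alone. So $\rho$ is the pullback along $P\to Y$ of the principal bundle $Q\to Y$.
\end{proof}

For $q\in Q$ and $\bw\in(T_{\pi(q)}S)^k$, let $\sigma_q(\bw)$ be the point of $M$ over $q$ that satisfies $T\pi(\sigma_q(\bw))=\bw$. By Proposition~\ref{pro:level} it is unique and depends smoothly on $\bw$.

\subsection{The Routhian and its fiber derivative}

The function $R(\bv)=L(\bv)-\sum_a\Ac_{\mu_a}(v_a)$ on $T^1_kQ$ is $G_\mu$-invariant, so its restriction to $M$ descends to $P$.

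\begin{definition}
The \emph{Routhian} is the function $\Ro_\mu$ on $P$ such that $\Ro_\mu\circ\rho=R\circ j$.
\end{definition}

\begin{lemma}\label{lem:chain}
At every point $\bv\in M$ over $q$,
\begin{equation}\label{eq:key}
(FL)^a(\bv)=\Ac_{\mu_a}(q)+(F\Ro_\mu)^a(\rho(\bv))\circ T_q\pi .
\end{equation}
\end{lemma}

\begin{proof}
Since $J(\F L(\bv))=\mu$, we have $\F L(\bv)=\iota_q(\bm\beta)$ for some $\bm\beta$. In other words, $(FR)^a(\bv)=\beta^a\circ T_q\pi$. Put $\bw=T\pi(\bv)$ and, for an arbitrary $\bu$, consider the curve $\bv(s)=\sigma_q(\bw+s\bu)$ in the vector space $(T_qQ)^k$. It satisfies $\bv(0)=\bv$ and $T_q\pi(\dot v_a(0))=u_a$. By the chain rule,
\[
\dds\Ro_\mu([q],\bw+s\bu)=\dds R(\bv(s))
=\sum_a\langle\beta^a,T_q\pi(\dot v_a(0))\rangle=\sum_a\langle\beta^a,u_a\rangle .
\]
Hence $\beta^a=(F\Ro_\mu)^a(\rho(\bv))$.
\end{proof}

\subsection{The reduced field equations}

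On $P$ we consider the closed two-forms
\begin{equation}\label{eq:reducedform}
\overline\omega^a_\mu=(\F\Ro_\mu)^*\omega^a_\mu=-d\theta^a_{\Ro_\mu}-B_{\mu_a}.
\end{equation}
They are the forms of \cite[Theorem 6]{CDGM}. We now come to the main result.

\begin{theorem}\label{thm:main}
Let $G$ act freely and properly on $Q$, and let $L\colon T^1_kQ\to\R$ be $G$-invariant and $G$-regular. For every $\mu\in(\lag^*)^k$ and every principal connection $\Ac$, the following hold on $P\simeq J_L^{-1}(\mu)/G_\mu$.
\begin{enumerate}[(i)]
\item The forms $\overline\omega^a_\mu$ and the function $E_{\Ro_\mu}$ are the reductions of $\omega^a_L$ and $E_L$. That is, they are uniquely determined by
\[
\rho^*\overline\omega^a_\mu=j^*\omega^a_L,\qquad \rho^*E_{\Ro_\mu}=j^*E_L .
\]
\item If $\bm\Gamma$ is a $G_\mu$-invariant solution of \eqref{eq:kEL} that is tangent to $J_L^{-1}(\mu)$, then its restriction projects to a $k$-vector field $\overline{\bm\Gamma}$ on $P$, and
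\[
\sum_a\overline\Gamma_a\hook\overline\omega^a_\mu=dE_{\Ro_\mu}.
\]
\item If $L$ is regular, then $\Ro_\mu$ is regular and $(P,\overline\omega^a_\mu)$ is a polysymplectic manifold. If $L$ is hyperregular, then $\F\Ro_\mu$ is a polysymplectomorphism from $(P,\overline\omega^a_\mu)$ onto $(P^*,\omega^a_\mu)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Evaluate \eqref{eq:key} on the projection to $Q$ of a vector tangent to $M$ at $\bv$. By \eqref{eq:cartan}, the result is
\[
j^*\theta^a_L=\Ac_{\mu_a}+\rho^*\theta^a_{\Ro_\mu},
\]
and applying $-d$ gives the first identity. Now evaluate \eqref{eq:key} on $v_a$, sum over $a$ and subtract $L(\bv)$:
\[
E_L(\bv)=\sum_a\big\langle(F\Ro_\mu)^a(\rho(\bv)),T\pi(v_a)\big\rangle-R(\bv)=E_{\Ro_\mu}(\rho(\bv)).
\]
Uniqueness holds because $\rho$ is a surjective submersion, so that $\rho^*$ is injective.

(ii) Each $\Gamma_a|_M$ is an invariant vector field on the principal bundle $\rho\colon M\to P$, and so it is $\rho$-related to a vector field $\overline\Gamma_a$. By (i),
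\begin{equation}\label{eq:pull}
\rho^*\Big(\sum_a\overline\Gamma_a\hook\overline\omega^a_\mu-dE_{\Ro_\mu}\Big)
=j^*\Big(\sum_a\Gamma_a\hook\omega^a_L-dE_L\Big).
\end{equation}
The right-hand side is zero, and $\rho^*$ is injective.

(iii) For fixed $q$, formula \eqref{eq:key} reads
\[
\F L\circ\sigma_q=\iota_q\circ\F\Ro_\mu([q],\cdot\,).
\]
The map $\sigma_q$ is an immersion, as $T\pi$ is a left inverse for it. If $L$ is regular, the left-hand side is thus an immersion, and so is $\F\Ro_\mu([q],\cdot\,)$. Its source and target have the same dimension, so $\Ro_\mu$ is regular. The forms \eqref{eq:reducedform} are then the pullbacks of a polysymplectic structure (Lemma~\ref{lem:magnetic}) by a local diffeomorphism, and are therefore polysymplectic. If $L$ is hyperregular, the left-hand side is a bijection onto the fiber of $J^{-1}(\mu)$ over $q$. So is $\iota_q$, and hence the local diffeomorphism $\F\Ro_\mu$ is bijective.
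\end{proof}

Parts (i) and (iii) contain \cite[Theorem 6]{CDGM}. Part (ii) is \cite[Theorem 7]{CDGM}, without the assumption of hyperregularity.

\begin{remark}
The computation \eqref{eq:pull} is pointwise, so it also applies to a single field, where it gives an equivalence. Let $\phi\colon U\subset\R^k\to Q$ be a map whose prolongation $\gamma=(\partial_1\phi,\dots,\partial_k\phi)$ takes values in $M$. In natural coordinates $(q^i,v^i_a)$ we have, along $\gamma$,
\[
\sum_a\partial_a\gamma\hook\omega^a_L-dE_L
=\bigg(\fpd{L}{q^i}\circ\gamma-\sum_a\partial_a\Big(\fpd{L}{v^i_a}\circ\gamma\Big)\bigg)dq^i .
\]
Since $M\to Q$ is a submersion, this covector is zero as soon as it vanishes on $TM$. Therefore $\phi$ solves the Euler--Lagrange equations if and only if $\overline\gamma=\rho\circ\gamma$ satisfies $\sum_a\partial_a\overline\gamma\hook\overline\omega^a_\mu=dE_{\Ro_\mu}$.
\end{remark}

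\section{The reduction of the bundle of $k^1$-covelocities}\label{sec:cot}

The proof of Theorem~\ref{thm:main} did not use the reduction of $(T^1_k)^*Q$ with its canonical forms $\omega^a_Q=-d\theta^a_Q$. That result, \cite[Theorem 5]{CDGM}, now follows from the classical momentum shift argument and Lemma~\ref{lem:magnetic}. For the case $\mu=0$, see also \cite{Blacker2}.

\begin{theorem}\label{thm:cot}
A principal connection identifies $J^{-1}(\mu)/G_\mu$ with $P^*$. The forms $\omega^a_Q$, restricted to $J^{-1}(\mu)$, descend to the polysymplectic structure $\omega^a_\mu$.
\end{theorem}

\begin{proof}
The maps \eqref{eq:shift} define a diffeomorphism $\iota$ from $Q\times_S(T^1_k)^*S$ onto the affine subbundle $J^{-1}(\mu)$. It is $G_\mu$-equivariant because $\pi$ and the $\Ac_{\mu_a}$ are invariant, so it identifies the quotient with $P^*$. Evaluating \eqref{eq:shift} on the projection to $Q$ of a tangent vector gives $\iota^*\theta^a_Q=\Ac_{\mu_a}+\theta^a_S$. Hence $\iota^*\omega^a_Q$ is the pullback of $\omega^a_\mu$, and Lemma~\ref{lem:magnetic} completes the proof.
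\end{proof}

With this identification, Lemma~\ref{lem:chain} says that $\F\Ro_\mu$ is the map that $\F L$ induces between the two reduced spaces.

\section{Examples}\label{sec:ex}

\subsection{Navier's equations, including a singular case}

We return to an example of \cite{CDGM}. Let $Q=\R^2$ and $k=2$. For constants $\lambda,\nu$, put $b=\lambda+\nu$ and $c=\lambda+2\nu$, and consider
\[
L=\frac c2\big[(v^1_1)^2+(v^2_2)^2\big]+\frac\nu2\big[(v^1_2)^2+(v^2_1)^2\big]+b\,v^1_1v^2_2 .
\]
For translations in $q^1$ the momentum is $J_L=(cv^1_1+bv^2_2,\ \nu v^1_2)$, so $L$ is $G$-regular when $c\nu\neq0$, which we assume. With $\Ac=dq^1$ there is no magnetic term. Writing $w_a=v^2_a$, we find
\[
\Ro_\mu=\frac\nu2w_1^2+\frac c2w_2^2-\frac{(\mu_1-bw_2)^2}{2c}-\frac{\mu_2^2}{2\nu}.
\]
As $c^2-b^2=\nu(2\lambda+3\nu)$, the reduced equation for the second component $\psi$ of the field is
\[
(\lambda+2\nu)\,\partial_1^2\psi+(2\lambda+3\nu)\,\partial_2^2\psi=0 .
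\]
When $2\lambda+3\nu=0$ the Lagrangian is singular, and this case is excluded in \cite{CDGM}. Parts (i) and (ii) of Theorem~\ref{thm:main} still apply to it.

\subsection{Lagrangians on a Lie group}

Let $G$ act on $Q=G$ by left translations, and let $L$ be invariant and $G$-regular. Then $S$ is a point, and $P=P^*=Y$ is identified with the orbit of $\mu$ in $(\lag^*)^k$ by $[g]\mapsto(\Ad_g^*\mu_1,\dots,\Ad_g^*\mu_k)$. The Routhian depends on no velocities, so that $\theta^a_{\Ro_\mu}=0$ and $E_{\Ro_\mu}=-\Ro_\mu$. The reduced equations become
\[
\sum_a\overline\Gamma_a\hook B_{\mu_a}=d\Ro_\mu .
\]
By \eqref{eq:dA}, the value of $B_{\mu_a}$ on the projections of $\xi_Q(g)$ and $\eta_Q(g)$ is $\langle\mu_a,[\xi,\eta]\rangle$. Up to sign, these are the Kirillov--Kostant--Souriau forms of the $k$-coadjoint orbit studied in \cite{MRSV}, and Lemma~\ref{lem:magnetic} reduces to the fact that they have no common kernel.

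\begin{thebibliography}{99}

\bibitem{Blacker1}
C.~Blacker. Polysymplectic reduction and the moduli space of flat connections. \emph{J. Phys. A}, 52:335201, 2019. arXiv:1810.04924.

\bibitem{Blacker2}
C.~Blacker. Quantization of polysymplectic manifolds. arXiv:1905.12961, 2019.

\bibitem{CDGM}
S.~Capriotti, V.~D\'iaz, E.~Garc\'ia-Tora\~no Andr\'es, and T.~Mestdag. Cotangent bundle reduction and Routh reduction for polysymplectic manifolds. arXiv:2205.00309, 2022.

\bibitem{CG}
S.~Capriotti and E.~Garc\'ia-Tora\~no Andr\'es. Routh reduction for first-order field theories. arXiv:1807.03668, 2018.

\bibitem{CM}
M.~Crampin and T.~Mestdag. Routh's procedure for non-Abelian symmetry groups. \emph{J. Math. Phys.}, 49:032901, 2008. arXiv:0802.0528.

\bibitem{LSV}
M.~de Le\'on, M.~Salgado, and S.~Vilari\~no. \emph{Methods of Differential Geometry in Classical Field Theories: $k$-Symplectic and $k$-Cosymplectic Approaches}. World Scientific, 2016.

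\bibitem{GM}
E.~Garc\'ia-Tora\~no Andr\'es and T.~Mestdag. Conditions for symmetry reduction of polysymplectic and polycosymplectic structures. arXiv:2303.16037, 2023.

\bibitem{GU}
K.~Grabowska and P.~Urba\'nski. Geometry of Routh reduction. arXiv:1708.09769, 2017.

\bibitem{Gunther}
C.~G\"unther. The polysymplectic Hamiltonian formalism in field theory and calculus of variations. I. The local case. \emph{J. Differential Geom.}, 25:23--53, 1987.

\bibitem{LCV}
B.~Langerock, F.~Cantrijn, and J.~Vankerschaver. Routhian reduction for quasi-invariant Lagrangians. \emph{J. Math. Phys.}, 51:022902, 2010. arXiv:0912.0863.

\bibitem{LC}
B.~Langerock and M.~Castrill\'on L\'opez. Routh reduction for singular Lagrangians. \emph{Int. J. Geom. Methods Mod. Phys.}, 7:1451--1489, 2010. arXiv:1007.0325.

\bibitem{MRSV}
J.~C.~Marrero, N.~Rom\'an-Roy, M.~Salgado, and S.~Vilari\~no. Reduction of polysymplectic manifolds. \emph{J. Phys. A}, 48:055206, 2015. arXiv:1306.0337.

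\bibitem{stages}
J.~E.~Marsden, G.~Misio{\l}ek, J.-P.~Ortega, M.~Perlmutter, and T.~S.~Ratiu. \emph{Hamiltonian Reduction by Stages}. Lecture Notes in Mathematics 1913. Springer, 2007.

\bibitem{MRS}
J.~E.~Marsden, T.~S.~Ratiu, and J.~Scheurle. Reduction theory and the Lagrange--Routh equations. \emph{J. Math. Phys.}, 41:3379--3429, 2000.

\end{thebibliography}

\end{document}
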